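\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\el}{\langle}
\newcommand{\er}{\rangle}
\newcommand{\es}{\varnothing}
\newcommand{\pd}{\partial}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\nlra}{\nleftrightarrow}
\newcommand{\rc}{\rho_{\mathrm c}}
\newcommand{\cf}{\chi^{\mathrm f}}
\newcommand{\n}{\mathbf n}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A short proof of sharpness for the quantum Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

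\begin{abstract}
We give a short proof that the transverse field quantum Ising model on
$\ZZ^d$ has a sharp phase transition, at positive temperature and in the
ground state, and that its magnetization obeys the mean-field bounds with
exponents $\frac12$ and $\frac13$. The argument takes place in a finite
classical Ising model. The Simon--Lieb inequality is averaged over a random
set, and the resulting differential inequality is followed along one
explicit curve.
\end{abstract}

\maketitle

\section{Introduction}

A phase transition is called `sharp' if correlations decay exponentially
at every parameter value below the onset of order. For the classical Ising
model, sharpness is a theorem of Aizenman, Barsky and Fern\'andez
\cite{abf}. For the quantum Ising model it is the main result of
Bj\"ornberg's thesis \cite{bjo}, obtained jointly with Grimmett \cite{bg};
the underlying differential inequalities were found independently by
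Crawford and Ioffe \cite{ci}. Those works rebuild the theory of random
currents in continuous time. Our purpose is to show that this can be
avoided, and that the remaining steps can be shortened.

The model on a finite graph $L=(V,E)$ has Hamiltonian
\[
H=-\lambda\sum_{uv\in E}\s^{(3)}_u\s^{(3)}_v
  -\delta\sum_{v\in V}\s^{(1)}_v-\g\sum_{v\in V}\s^{(3)}_v,
\]
where $\s^{(1)},\s^{(3)}$ are Pauli matrices. We put $\delta=1$ and
$\lambda=\rho$. (A factor $\frac12$ is often attached to $\lambda$; this
affects only constants.) As in \cite{bjo}, results are stated for the
space--time form of the model, which we now recall.

Let $\bS_\beta=\RR/\beta\ZZ$ and $\bS_\infty=\RR$. A \emph{region} is a
product $\Lambda=L\times I$, with $I$ a circle or a compact interval. Take
independent $\pm1$-valued functions $t\mapsto\s_{(v,t)}$ on $I$, one for
each $v\in V$, with uniform initial signs and with sign changes at rate
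$\delta=1$. On a circle, condition each to change sign an even number of
times. The \emph{space--time Ising measure} $\el\cdot\er_{\Lambda,\rho,\g}$
has density proportional to
\begin{equation}\label{weight}
\exp\Big(\rho\sum_{uv\in E}\int_I\s_{(u,t)}\s_{(v,t)}\,dt
   +\g\sum_{v\in V}\int_I\s_{(v,t)}\,dt\Big),\qquad \rho,\g\ge0,
\end{equation}
with respect to this law. For $I=\bS_\beta$, its equal-time correlations
are those of the $\s^{(3)}_v$ at inverse temperature $\beta$. The
magnetization and the zero-field susceptibility are
\[
M_\Lambda(\rho,\g)=\el\s_0\er_{\Lambda,\rho,\g},\qquad
\chi_\Lambda(\rho)=\int_\Lambda\el\s_0\s_x\er_{\Lambda,\rho,0}\,dx.
\]

\subsection{Statement of the main result}

Fix $d\ge1$ and $\beta\in(0,\infty]$. Let $\Lambda_n$ be the torus
$(\ZZ/(2n+1)\ZZ)^d\times\bS_{\beta_n}$, where $\beta_n=\beta$ if
$\beta<\infty$, and $1\le\beta_n\to\infty$ otherwise. Define
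\begin{gather*}
M(\rho,\g)=\lim_{n\to\infty}M_{\Lambda_n}(\rho,\g),\qquad
M_+(\rho)=\lim_{\g\downarrow0}M(\rho,\g),\\
\el\s_x\s_y\er_+=\lim_{\g\downarrow0}\lim_{n\to\infty}
   \el\s_x\s_y\er_{\Lambda_n,\rho,\g},\qquad
\rc=\inf\{\rho:M_+(\rho)>0\}.
\end{gather*}
We make no use of the existence of the limits in $n$, which may be read as
upper limits. Let $\|x\|$ be the supremum distance from $0$ to $x$,
periodic coordinates being measured around their circles. The boxes
$B_r=\{x\in\ZZ^d\times\bS_\beta:\|x\|\le r\}$ are regions, and
$\cf(\rho)=\sup_{r\in\mathbb N}\chi_{B_r}(\rho)$ is the susceptibility
with free boundary condition.

\begin{theorem}\label{main}
Let $d\ge1$ and $\beta\in(0,\infty]$.
\begin{enumerate}
\item[(i)] If $\rho<\rc$, there exists $\alpha>0$ such that
$\el\s_x\s_y\er_+\le e^{-\alpha\|x-y\|}$ for all $x,y$.
\item[(ii)] For all $\rho$, $x$, $y$ we have
$\el\s_x\s_y\er_+\ge M_+(\rho)^2$, which is positive if $\rho>\rc$.
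\item[(iii)] There exists $c=c(d)>0$ such that, if
$\rc\le\rho<\infty$ and $0<\g\le\rho$,
\[
M_+(\rho)\ge c\Big(\frac{\rho-\rc}{\rho}\Big)^{1/2},\qquad
M(\rho,\g)\ge c\Big(\frac{\g}{\rho}\Big)^{1/3}.
\]
\item[(iv)] $\cf(\rho)<\infty$ if and only if $\rho<\rc$. In particular,
at $\rc$ the susceptibility is infinite and correlations do not decay
exponentially.
\end{enumerate}
\end{theorem}

This comprises Theorems 3.1.1, 3.1.2 and 3.5.1--3.5.4 of \cite{bjo}, with
two points of wording. The strict inequality $\rho>\rc$ in (ii) is as in
\cite{bg}; positivity can fail at $\rc$, by \cite[Theorem 4.1.1]{bjo}. The
powers of $\rho$ in (iii) are absorbed into the constants in \cite{bjo};
since $M_+\le1$, the first cannot be dropped when $\rho$ is unbounded.

\subsection{Relation to earlier work}

Crawford and Ioffe remark that one might try to obtain the quantum
inequalities as limits of those of \cite{abf}. In its usual form, the
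classical inequality weights each edge by its coupling $J_e$, and the
couplings in the time direction diverge in this limit. We prove a version
with weights $\tanh J_e$, Lemma \ref{abf}. Its proof uses the ghost cluster
of \cite{abf} and a switching computation of Duminil-Copin and Tassion
\cite[Lemma 2.6]{dt}. Those authors take an infimum over finite sets, which
requires control of boundary errors. We instead average the Simon--Lieb
inequality over the complement of the ghost cluster. This produces no error
terms, and needs no `backbone' expansion.

The contribution of the time direction is then bounded by that of the space
directions, Lemma \ref{compare}, in the spirit of Aizenman and Grimmett
\cite{ag}. In \cite[Section 3.5]{bjo} this exchange is made by regarding
$M$ as a function of $\lambda/\delta$. Rescaling time also changes $\beta$,
so at fixed $\beta<\infty$ an argument is called for, and the lemma
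supplies one.

Finally, the two integration arguments of \cite{ab}, used in \cite{bjo},
are replaced by the single Lemma \ref{curve}. Its form was suggested by
Vanneuville's comparison theorem for percolation \cite{van}, and the idea
of following a curve in the parameter plane appears in \cite{af}. No use is
made of the random-cluster model or of uniqueness of states. We quote only
the switching lemma and three standard correlation inequalities, all for
classical spins on finite graphs.

Section \ref{sec2} discretizes time and states the main differential
inequality. Section \ref{sec3} contains three lemmas on general finite
graphs, from which the inequality is deduced in Section \ref{sec4}.
Theorem \ref{main} is proved in Section \ref{sec5}.

\section{Classical and quantum Ising models}\label{sec2}

Given a region $\Lambda$, keep only the spins at times in $\eps\ZZ$, where
$\eps$ divides the length of $I$ if $I$ is a circle, and replace all
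integrals by Riemann sums. Over time $\eps$, the sign-change process has
transition probabilities $\frac12(1+e^{-2\eps}\s\s')$. We therefore obtain
a classical ferromagnet $\Lambda^\eps$, with field $\eps\g$ and couplings
\begin{equation}\label{couplings}
J_e=\eps\rho\ \text{ on `horizontal' (space) edges},\quad
\tanh J_e=e^{-2\eps}\ \text{ on `vertical' (time) edges}.
\end{equation}
There are almost surely finitely many sign changes, so the Riemann sums
converge boundedly as $\eps\to0$. Hence the correlations, magnetization and
susceptibility of $\Lambda^\eps$ converge to those of $\Lambda$.

Write $\s_A=\prod_{x\in A}\s_x$ and
$\el f;g\er=\el fg\er-\el f\er\el g\er$. The following hold for the Ising
model on a finite graph with non-negative couplings and fields.
\begin{itemize}
\item \textsc{gks} \cite{gri,ks}: $\el\s_A\er\ge0$ and
$\el\s_A;\s_B\er\ge0$. Thus $\el\s_A\er$ is non-decreasing in each coupling
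and field.
\item \textsc{ghs} \cite{ghs}: $\el\s_x;\s_y\er$ is non-increasing in each
field.
\item Lebowitz \cite{leb}: in zero field,
$\el\s_w\s_z;\s_x\s_y\er\le
\el\s_w\s_x\er\el\s_y\s_z\er+\el\s_w\s_y\er\el\s_x\s_z\er$.
\end{itemize}
On the torus $\Lambda=\Lambda_n^\eps$, the first two show that $M_\Lambda$
is concave in $\g$, and that
\begin{equation}\label{ghs}
M_\Lambda\le\g\chi_\Lambda,\qquad
M_\Lambda^2\le\el\s_x\s_y\er_{\Lambda,\rho,\g}
   \le M_\Lambda^2+\el\s_x\s_y\er_{\Lambda,\rho,0}.
\end{equation}
The third, summed over $z$ and over horizontal edges $xy$, gives
$\chi_\Lambda'\le2d\chi_\Lambda^2$, whence
\begin{equation}\label{leb}
1/\chi_\Lambda(\rho')\ge1/\chi_\Lambda(\rho)-2d(\rho'-\rho),
\qquad\rho'\ge\rho.
\end{equation}
Both \eqref{ghs} and \eqref{leb} pass to the limit $\Lambda=\Lambda_n$. Put
$\chi(\rho)=\limsup_n\chi_{\Lambda_n}(\rho)$. By \eqref{ghs}, $M_+$
vanishes wherever $\chi$ is finite. So by \eqref{leb},
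\begin{equation}\label{open}
\rc\ge\rho+\frac1{2d\chi(\rho)}\qquad\text{whenever }\chi(\rho)<\infty.
\end{equation}
At $\rho=0$ the time-lines are independent, and
$\chi_{\Lambda_n}(0)=\tanh\beta_n\le1\wedge\beta$. Therefore
\begin{equation}\label{rho0}
\rc\ge2\rho_0\ \text{ and }\ \chi<\infty\text{ on }[0,2\rho_0),
\qquad\text{where }\rho_0:=\frac1{4d(1\wedge\beta)}.
\end{equation}

Our main differential inequality is the following. Its constant does not
depend on $\eps$, $n$ or $\beta$.

\begin{theorem}\label{pdi}
There exists $K=K(d)\ge1$ such that, for $\rho\ge\rho_0$, $0<\g\le\rho$
and $\eps\le1/(16d\rho)$, the magnetization $M=M_{\Lambda_n^\eps}$
satisfies
\[
M\le\g\frac{\pd M}{\pd\g}+KM^3+KM^2\rho\frac{\pd M}{\pd\rho}.
\]
\end{theorem}

\section{Applications of switching}\label{sec3}

In this section we consider the zero-field Ising model on any finite graph,
with couplings $J_e\ge0$. We write $\theta_e=\tanh J_e$, and
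$\theta_{xy}=0$ if $xy$ is not an edge. A subscript $S$ refers to the
subgraph induced by the vertex set $S$.

A \emph{current} $\n$ assigns a non-negative integer to each edge. It has
weight $w(\n)=\prod_eJ_e^{\n_e}/\n_e!$, and its set $\pd\n$ of
\emph{sources} consists of the vertices where the incident values have odd
sum. Let $Z^A=\sum_{\pd\n=A}w(\n)$. Expanding the exponentials shows that
$Z^\es$ is the partition function, up to a power of $2$, and that
$\el\s_A\er=Z^A/Z^\es$. As a source set, a string such as $xyz$ stands for
$\{x\}\triangle\{y\}\triangle\{z\}$. Given two currents, $x\lra y$ means
that $x$ and $y$ are joined by a path on which $\n_1+\n_2>0$.

The \emph{switching lemma} \cite{ghs,aiz}, in the form of
\cite[Lemma 2.2]{ads}, states the following. If $\n_1$ ranges over currents
on the whole graph and $\n_2$ over currents on $S$, then for $x,y\in S$ and
any bounded function $F$ of $\n_1+\n_2$,
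\begin{equation}\label{switch}
\sum_{\substack{\pd\n_1=A\\\pd\n_2=xy}}w(\n_1)w(\n_2)F
=\sum_{\substack{\pd\n_1=A\triangle xy\\\pd\n_2=\es}}
  w(\n_1)w(\n_2)F\cdot\one\{x\lra y\text{ within }S\}.
\end{equation}
(For fixed $\n_1+\n_2$, viewed as a multigraph, the weights count the
choices of $\n_2$ as a subgraph. Symmetric difference with a fixed path
from $x$ to $y$ in $S$ matches the choices on the two sides.)

We start with the inequality of Simon \cite{sim} and Lieb \cite{lieb}, in
the form used in \cite{dt}. The coefficient $\theta_{xy}$ is essential for
us, so we include the proof.

\begin{lemma}[Simon--Lieb inequality]\label{sl}
If $0\in S$ and $z\notin S$, then
\[
\el\s_0\s_z\er\le\sum_{x\in S,\,y\notin S}
   \el\s_0\s_x\er_S\,\theta_{xy}\,\el\s_y\s_z\er.
\]
\end{lemma}

\begin{proof}
A current $\n_1$ with sources $0z$ is odd along some path from $0$ to $z$.
If this path first leaves $S$ by the edge $xy$, then $0\lra x$ within $S$,
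and $\n_1$ is odd on $xy$. By a union bound and \eqref{switch},
\[
Z^{0z}Z_S^\es\le\sum_{x\in S,\,y\notin S}Z_S^{0x}
   \sum_{\pd\n=xz}w(\n)\one\{\n_{xy}\text{ odd}\}.
\]
The odd and even values of $\n_{xy}$ have total weights $\sinh J_{xy}$ and
$\cosh J_{xy}$, and a change of parity turns the sources $xz$ into $yz$.
The inner sum is thus at most $\theta_{xy}Z^{yz}$. Divide by
$Z^\es Z_S^\es$.
\end{proof}

From here on both currents live on the whole graph. For an event
$\mathcal E$ determined by $\n_1+\n_2$, let
\[
[\mathcal E]^{A,B}=[\mathcal E]^{B,A}=\frac1{(Z^\es)^2}
\sum_{\pd\n_1=A,\ \pd\n_2=B}w(\n_1)w(\n_2)\one_{\mathcal E}.
\]
Let $S_a=\{x:x\nlra a\}$. The event $S_a=S$ forces both currents to vanish
on the edges leaving $S$, and does not involve the edges within $S$. The
sum over $\n_2$ within $S$ therefore factors out, and
\begin{equation}\label{cond}
[S_a=S]^{A,xy}=\el\s_x\s_y\er_S\,[S_a=S]^{A,\es},\qquad x,y\in S.
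\end{equation}
Fix distinct vertices $0$ and $\G$, and put
\[
M_x=\el\s_x\s_\G\er,\qquad \D(x,y)=\el\s_0\s_\G;\s_x\s_y\er.
\]
For an edge $e=xy$ we write $\D(e)=\D(x,y)$, which equals
$\pd M_0/\pd J_e$. By \eqref{switch},
\begin{equation}\label{ids}
1-M_0^2=[0\nlra\G]^{\es,\es},\qquad
\D(x,y)=[0\nlra\G]^{0xy\G,\es}=[x\nlra y]^{0xy\G,\es}.
\end{equation}

\begin{lemma}\label{abf}
We have $\displaystyle
M_0(1-M_0^2)\le\sum_{e=xy}\theta_e\,(M_x\vee M_y)^2\,\D(e)$.
\end{lemma}

\begin{proof}
Take $z=\G$ in Lemma \ref{sl}, multiply by $[S_\G=S]^{\es,\es}$, and sum
over the sets $S$ which contain $0$ but not $\G$. By \eqref{ids},
\[
M_0(1-M_0^2)\le\sum_{(x,y)}\theta_{xy}M_yT_{xy},\qquad
T_{xy}:=\sum_{S:\ 0,x\in S,\ y\notin S}
   \el\s_0\s_x\er_S\,[S_\G=S]^{\es,\es},
\]
the first sum being over ordered pairs. We apply, in turn, \eqref{cond},
\eqref{switch}, \eqref{cond} and \textsc{gks}, noting that the two sources
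of a current are always connected:
\begin{align*}
T_{xy}&=[0\nlra\G,\ y\lra\G]^{0x,\es}
       =[0\nlra\G]^{0xy\G,\,y\G}\\
      &=\sum_{S\ni y,\G}\el\s_y\s_\G\er_S\,[S_0=S]^{0xy\G,\es}
       \le M_y\,[0\nlra\G,\ 0\nlra y]^{0xy\G,\es}.
\end{align*}
Every cluster contains an even number of sources. So if the sources are
$0xy\G$ and $0\nlra\G$, then $0$ is connected to exactly one of $x$, $y$.
By \eqref{ids}, $M_yT_{xy}+M_xT_{yx}\le(M_x\vee M_y)^2\D(x,y)$.
\end{proof}

We shall also need three simple properties of $\D$. The second is an
inequality of Ginibre's type \cite{gin}.

\begin{lemma}\label{delta}
\hfill
\begin{enumerate}
\item[(a)] If $\D'$ is computed with couplings $0\le J'_e\le J_e$, then
$0\le\D'\le e^{2\sum_e(J_e-J'_e)}\D$.
\item[(b)] For any vertices $a,b,z$, we have
$\el\s_a\s_z\er\D(a,b)\le\D(a,z)+\D(b,z)$.
\item[(c)] If deleting the edge $e$ lowers $M_0$ by $\eta$, then
$(1-\theta_e)\eta\le\theta_e\D(e)\le(1-\theta_e^2)\eta$.
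\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{ids}, $(Z^\es)^2\D(x,y)$ is a power series in the couplings
with non-negative coefficients. Also $\pd\log Z^\es/\pd J_e\le1$.

(b) By \eqref{switch} and \eqref{ids},
\[
\el\s_a\s_z\er\D(a,b)-\el\s_a\s_b\er\D(a,z)
=[a\lra z]^{0bz\G,\es}-[a\lra b]^{0bz\G,\es}
\le[b\nlra z]^{0bz\G,\es}=\D(b,z).
\]

(c) Deleting $e=xy$ reweights the measure by $1-\theta_e\s_x\s_y$. Hence
$\theta_e\D(e)=(1-\theta_e\el\s_x\s_y\er)\eta$, and
$\theta_e\le\el\s_x\s_y\er\le1$ by \textsc{gks}.
\end{proof}

\section{Proof of the main differential inequality}\label{sec4}

We work on $\Lambda_n^\eps$, under the hypotheses of Theorem \ref{pdi}.
Represent the field by joining each site to a `ghost-site' $\G$ with
coupling $\eps\g$. Then $M_x=M$ for each site $x$, and $M_\G=1$. Let
\[
X=\sum_{e\text{ vertical}}\theta_e\D(e),\qquad
Y=\sum_{e\text{ not vertical}}J_e\D(e)
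 =\rho\frac{\pd M}{\pd\rho}+\g\frac{\pd M}{\pd\g}.
\]
Since $\theta_e\le J_e$, Lemma \ref{abf} gives
\begin{equation}\label{raw}
M\le\g\frac{\pd M}{\pd\g}+M^3+M^2\Big(\rho\frac{\pd M}{\pd\rho}+X\Big).
\end{equation}
By concavity, $\g\,\pd M/\pd\g\le M$. Theorem \ref{pdi} therefore follows,
with $K=2C+1$, from the next lemma.

\begin{lemma}\label{compare}
There exists $C=C(d)$ such that $X\le C(Y+M)$.
\end{lemma}

\begin{proof}
The idea is to detach a short stretch of a time-line from its neighbours,
so that it acts as a single edge. Choose a multiple $\ell=k\eps$ of $\eps$
with $1/(32d)\le\rho\ell\le1/(16d)$. Since $\rho\ge\rho_0$, we have
$\ell\le(1\wedge\beta_n)/4$.

For a site $x=(v,t)$, let $e_x$ be the edge from $x$ to $(v,t+\eps)$. With
$u=v+(1,0,\dots,0)$, set
\[
a=(v,t-\ell),\qquad b=(v,t+\ell),\qquad z=(u,t).
\]
Let $I_x$ consist of the $2k-1$ sites $(v,s)$ with $|s-t|<\ell$, and let
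$F_x$ be the set of horizontal and ghost edges meeting $I_x$. Their
couplings sum to at most $2\ell(2d\rho+\g)\le\frac12$. By Lemma
\ref{delta}(a), weakening them in any way multiplies $\D$ by at most $3$.
A prime will refer to the model with $F_x$ deleted, and a double prime to
the model with $F_x$ and $e_x$ deleted. By Lemma \ref{delta}(c) and
\textsc{gks},
\begin{equation}\label{c1}
\theta_{e_x}\D(e_x)\le(1-e^{-4\eps})(M-M'')\le4\eps(M-M'').
\end{equation}
On lowering the couplings of $F_x$ linearly to $0$ and integrating,
\begin{equation}\label{c2}
M-M'\le3\sum_{e\in F_x}J_e\D(e).
\end{equation}

Next we bound $M'-M''$, assuming that $0\notin I_x$. In the primed model,
summing out the spins of $I_x$ leaves an edge $ab$ with
$\theta_{ab}=e^{-4\ell}$, and deleting $e_x$ amounts to deleting this edge.
By Lemma \ref{delta}(c) and (b),
\begin{equation}\label{c3}
M'-M''\le\frac{\D'(a,b)}{e^{4\ell}-1}
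\le\frac{\D'(a,z)+\D'(b,z)}{4\ell\,\el\s_a\s_z\er'}.
\end{equation}
In the same model, the conditional mean of $\s_x$ given the spins off $I_x$
is $(\s_a+\s_b)/(2\cosh2\ell)$. The last numerator is therefore
\[
\D'(a,z)+\D'(b,z)=2\cosh(2\ell)\,\D'(x,z)\le9\D(x,z).
\]
For the denominator, use \textsc{gks} to discard all edges except the
vertical paths $\{v\}\times[t-2\ell,t-\ell]$ and $\{u\}\times[t-2\ell,t]$,
and the $k$ horizontal edges joining them at times in $(t-2\ell,t-\ell]$.
None of these lies in $F_x$, because $3\ell<\beta_n$. Let $W$ be the
interaction across these $k$ edges, so that $|W|\le\rho\ell$, and let
$\el\cdot\er^\circ$ refer to the two uncoupled paths. Every term in the
expansion of $e^W$ contributes non-negatively, by \textsc{gks}, whence
\[
\el\s_a\s_z\er'\ge\frac{\el\s_a\s_ze^W\er^\circ}{\el e^W\er^\circ}
\ge e^{-\rho\ell}\el\s_a\s_zW\er^\circ
\ge e^{-\rho\ell}\rho\ell\,e^{-6\ell}\ge\frac{\rho\ell}5 .
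\]
As $J_{xz}=\eps\rho$, we deduce from \eqref{c3} that
\begin{equation}\label{c4}
4\eps(M'-M'')\le45(\rho\ell)^{-2}J_{xz}\D(x,z).
\end{equation}

Now sum \eqref{c1} over $x$. Fewer than $2k$ sites $x$ have $0\in I_x$, and
each of these contributes at most $4\eps M$. For the others use \eqref{c2}
and \eqref{c4}. An edge belongs to at most $4k$ of the sets $F_x$, so
\[
X\le8\ell M+48\ell Y+45(32d)^2Y.
\]
Since $\ell\le\frac14$, the lemma is proved.
\end{proof}

\begin{remark}
Inequality \eqref{raw} holds without restriction on the parameters. For
general $\delta$, the vertical edges have $\theta_e=e^{-2\delta\eps}$, so
$X=-(2\eps)^{-1}(1-e^{-4\delta\eps})\,\pd M/\pd\delta$. The derivatives of
$M$ are covariances of $\s_0$ with the Riemann sums, or with $\delta^{-1}$
times the number of sign changes, and they converge as $\eps\to0$ by
dominated convergence. Thus \eqref{raw} yields, on $\Lambda_n$,
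\[
M\le\g\frac{\pd M}{\pd\g}+M^3+\lambda M^2\frac{\pd M}{\pd\lambda}
   -2\delta M^2\frac{\pd M}{\pd\delta},
\]
which implies the principal differential inequality of
\cite[Theorem 3.1.3]{bjo}.
\end{remark}

\section{Consequences of the inequality}\label{sec5}

We show first that a small magnetization, at a single value of the field,
bounds the susceptibility at a slightly smaller coupling.

\begin{lemma}\label{curve}
Let $\rho\ge2\rho_0$, $0<\g\le\rho$ and $2Km^2<1$. If $M(\rho,\g)<m$, then
\[
\chi\big((1-Km^2)\rho\big)\le2m/\g.
\]
\end{lemma}

\begin{proof}
For all large $n$, and then all small $\eps$, the torus
$\Lambda=\Lambda_n^\eps$ has $M_\Lambda(\rho,\g)<m$. For $0<s\le m$, put
\[
q_s=e^{-K(m^2-s^2)},\qquad \rho_s=q_s\rho,\qquad
\g_s=q_s\g s/m,\qquad f(s)=M_\Lambda(\rho_s,\g_s).
\]
Since $\frac12\le1-Km^2\le q_s\le1$, Theorem \ref{pdi} applies along this
curve. At any point where $f(s)=s$, it gives
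\begin{align*}
sf'(s)&=(1+2Ks^2)\,\g_s\frac{\pd M_\Lambda}{\pd\g}
        +2Ks^2\rho_s\frac{\pd M_\Lambda}{\pd\rho}\\
&\ge(1+2Ks^2)\Big(\g_s\frac{\pd M_\Lambda}{\pd\g}
        +Ks^2\rho_s\frac{\pd M_\Lambda}{\pd\rho}\Big)
 \ge(1+2Ks^2)(s-Ks^3)>s.
\end{align*}
But $f(m)<m$, so at the largest such point we would have $f'(s)\le1$. Hence
there is no such point, and $f(s)<s$ throughout. By \textsc{gks},
\[
M_\Lambda\big((1-Km^2)\rho,\g_s\big)\le f(s)<s\le(2m/\g)\,\g_s.
\]
Divide by $\g_s$, and let $s\to0$, $\eps\to0$ and $n\to\infty$, in that
order.
\end{proof}

The passage from finite susceptibility to exponential decay is the argument
of \cite{sim,lieb}. Averaging over the radius makes it uniform in $\eps$.

\begin{lemma}\label{decay}
If $\cf(\rho)<\infty$, there exists $\alpha>0$ such that
$\el\s_0\s_z\er_{\Lambda_n,\rho,0}\le e^{-\alpha\|z\|}$ for all large $n$
and all $z\in\Lambda_n$.
\end{lemma}

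\begin{proof}
Fix an integer $R>4(d\rho+1)\cf(\rho)$, and let $n$ be so large that
$B_{R+1}$ embeds in $\Lambda_n$. In $\Lambda_n^\eps$ with $\g=0$, define
for real $r\in[0,R]$
\[
\varphi(r)=\sum_{\|x\|\le r<\|y\|}
   \el\s_0\s_x\er_{B_r^\eps}\,\theta_{xy}.
\]
A pair $x,y$ contributes for a set of $r$ of length at most $\|x-y\|$, and
$\sum_y\theta_{xy}\|x-y\|\le2(d\rho+1)\eps$ by \eqref{couplings}. By
\textsc{gks}, for small $\eps$,
\[
\int_0^R\varphi(r)\,dr\le2(d\rho+1)\chi_{B_R^\eps}(\rho)<R/2.
\]
So $\varphi(r)\le\frac12$ for some $r\le R$. By Lemma \ref{sl},
$\el\s_0\s_z\er\le\frac12\max_{\|y\|\le R+1}\el\s_y\s_z\er$ whenever
$\|z\|>R$. Iterate this, using translation invariance, and let $\eps\to0$,
to obtain
\[
\el\s_0\s_z\er_{\Lambda_n,\rho,0}\le2^{1-\|z\|/(R+1)}.
\]
This proves the claim for $\|z\|\ge2(R+1)$.

For the remaining $z$, condition on the spins off the segment
$\{0\}\times(-h,h)$, where $h=(1\wedge\beta)/2$. By \eqref{weight}, the law
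on the segment has density at least $e^{-4d\rho}$ with respect to the
sign-change process with given end-values. Under the latter,
$\s_0\ne\s_z$ with probability at least $c_1(\|z\|\wedge1)$, where
$c_1=c_1(\beta)>0$. Thus
$\el\s_0\s_z\er_{\Lambda_n,\rho,0}\le1-2c_1e^{-4d\rho}(\|z\|\wedge1)$,
and it suffices to decrease $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho<\rc$. We claim that $\chi(\rho)<\infty$. By \eqref{rho0} we may
assume that $\rho\ge2\rho_0$. Choose $\rho'\in(\rho,\rc)$, and then $m>0$
so small that $2Km^2<1$ and $(1-Km^2)\rho'\ge\rho$. As $M_+(\rho')=0$,
there exists $\g\in(0,\rho']$ with $M(\rho',\g)<m$. The claim follows from
Lemma \ref{curve}.

Now $\cf\le\chi$ by \textsc{gks}, so $\cf(\rho)<\infty$. Part (i) follows
from Lemma \ref{decay} and the upper bound in \eqref{ghs}. Conversely, if
$\cf(\rho)<\infty$, then $\chi(\rho)<\infty$ by Lemma \ref{decay}, and
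$\rho<\rc$ by \eqref{open}. This proves (iv), the last assertion holding
because $\cf\le\int\el\s_0\s_x\er_+\,dx$. Part (ii) follows from the lower
bound in \eqref{ghs}.

For (iii), let $\rho\ge\rc$ and $0<\g\le\rho$, and write $M=M(\rho,\g)$.
Note that $\rho\ge2\rho_0$, by \eqref{rho0}. If $M<m$ and $2Km^2<1$, then
Lemma \ref{curve} and \eqref{open} give
$\rc\ge(1-Km^2)\rho+\g/(4dm)$, that is,
\[
K\rho m^2\ge(\rho-\rc)+\frac{\g}{4dm}.
\]
Both terms on the right are non-negative. If $2KM^2<1$, we let
$m\downarrow M$ to find that
\[
M^2\ge\frac{\rho-\rc}{K\rho},\qquad M^3\ge\frac{\g}{4dK\rho}.
\]
Otherwise $M\ge(2K)^{-1/2}$. In either case $M$ is at least
$c\,(1-\rc/\rho)^{1/2}$ and at least $c\,(\g/\rho)^{1/3}$, with
$c=(4dK)^{-1/2}$. Let $\g\downarrow0$ in the first of these bounds to
complete the proof.
\end{proof}

\end{document}
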